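\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Uniform subconvexity and the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the subconvexity bound of Blomer and Khan for Maa{\ss} forms of prime level and primitive central character, uniformly in the level and the eigenvalue and with a slightly better exponent. It rests on the Cauchy--Schwarz inequality and the spectral gap. No trace formula, reciprocity formula or subconvexity bound for an auxiliary family is used.
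\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subconvexity}
Let $f$ be a Hecke--Maa{\ss} cusp form of level $q$, Laplace eigenvalue $1/4+t^2$ and primitive central character $\chi$, and put $T=2+|t|$. The character makes it hard to improve on the convexity bound $(qT^2)^{1/4+\eps}$ for $L(1/2,f)$. Duke, Friedlander and Iwaniec \cite{DFI2} lowered the exponent of $q$ by $1/23041$, Blomer, Harcos and Michel \cite{BHM} lowered it by $1/1889$, and Michel and Venkatesh \cite{MV} obtained an unspecified saving in all aspects. For prime $q$, Blomer and Khan \cite[Theorem 1]{BK} proved
\begin{equation}\label{BK}
L(1/2+i\tau,f)\ll_{\tau,\eps}(qT)^{\eps}\Big(q^{\frac14-\frac1{128}}T^{\frac12-\frac{1-2\vartheta_0}{20}}+q^{\frac18}T^{\frac12}\Big).
\end{equation}
Throughout, $\vartheta_0,\vartheta\in[0,7/64]$ are any valid exponents towards the conjectures of Selberg and Ramanujan, respectively; see \eqref{KS}. By Kim and Sarnak \cite{Ki}, $7/64$ is valid for both. The purpose of this paper is a simple proof of \eqref{BK}, in the following sharper form.

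\begin{theorem}\label{thm1}
For $f$ as above with $q$ prime, and for all $\tau\in\R$ and $\eps>0$,
$$L(1/2+i\tau,f)\ll_{\tau,\eps}(qT)^{\eps}\,q^{\frac14-\frac{1-2\vartheta}{96}}\,T^{\frac12-\frac{1-2\vartheta_0}{20}}.$$
\end{theorem}

Since $(1-2\vartheta)/96\geq 25/3072>1/128$, this contains \eqref{BK} and removes its second term. The exponent is not a record: Yang \cite{Ya} has recently saved $1/120$, in far greater generality. Also, unlike in \eqref{BK}, the exponent of $q$ depends on $\vartheta$, and we need $\vartheta\leq 1/8$ to reach $1/128$. We do not reprove the reciprocity formula of \cite{BK}, which has independent interest.

\subsection{Mixing}
The proof of \eqref{BK} in \cite{BK} has two stages. First, a fourth moment twisted by $\lambda_f(\ell)$ is turned into a moment of $L(1/2,u)^3L(1/2,u\times\bar\chi)$ over forms $u$ of level $\ell$. This takes two Kuznetsov formulae, Voronoi summation on ${\rm GL}(3)$, a computation of local factors, and the analytic continuation of several polar terms. Second, the new moment is estimated by the large sieve and by subconvexity bounds for twists, notably that of Blomer and Harcos \cite{BH1}. The period method of \cite{MV}, made explicit in \cite{Wu2,HY,Ya}, has the same two stages, with regularized integrals and local triple products in place of summation formulae. The delta method of \cite{AKK} relies instead on bilinear forms with Kloosterman fractions, and saves $1/1048$.

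Our starting point is that of Venkatesh \cite{Ve} and Michel--Venkatesh \cite{MV}. We view $L(1/2,f)^2$ as the inner product of a suitable vector with a product of two Eisenstein series, one of them translated, and amplify this inner product. As in \cite{Ve}, wave packets replace the Eisenstein series. In our version both factors are bounded sums over primitive lattice vectors, so that nothing has to be regularized.

We then omit the dual moment altogether. The character $\chi$ is removed by averaging along a torus and applying Cauchy--Schwarz, and what remains is controlled by the spectral gap. This device is also due to Venkatesh \cite[Section 6]{Ve}. It was used in \cite{Ve,MV,Wu1} to bound an individual value $L(1/2,u\times\bar\chi)$, and Wu \cite{Wu1} obtained from it the saving $(1-2\vartheta)/8$ that reappears below. The new point is to apply it directly to the whole correlation, with the torus determined by the two lattice vectors being summed over. The saving is then uniform in $\ell$, and this is why so soft an argument gives \eqref{BK}.

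\subsection{Statement of the period bounds}
From now on $q$ is prime. Put
\begin{equation}\label{param}
C=qT^2,\qquad \kappa=q^{-1/2+\vartheta},\qquad \kappa_0=T^{-1+2\vartheta_0},\qquad L=\kappa^{-1/12}\kappa_0^{-1/5}.
\end{equation}
We fix a small $\eps>0$ and write $U\pr V$ for $|U|\ll_{\tau,\eps}C^{O(\eps)}V$. Theorem \ref{thm1} asserts that $L(1/2+i\tau,f)^4\pr C/L$.

The groups $G={\rm SL}_2(\R)$ and $K={\rm SO}(2)$ act on row vectors, and $a(y)={\rm diag}(y^{1/2},y^{-1/2})$. The covolume of a lattice $\Lambda\subset\R^2$ is denoted by $|\Lambda|$. Lattices, together with any data attached to them, are always taken up to dilation by positive reals. Let $X$ be the space of pairs $(\Lambda,\xi)$, where $\xi:\Lambda\to\mathbb{F}_q$ is a non-zero homomorphism. We identify $\Gamma_1(q)\backslash G$ with $X$ by sending $g$ to
\begin{equation}\label{ident}
\Lambda=(q\Z\times\Z)g,\qquad \xi((c,d)g)=d \bmod q .
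\end{equation}
Note that $\ker\xi$ is a dilate of $\Z^2g$. Let $L^2(X,\chi)$ be the space of functions with $\phi(\Lambda,b\xi)=\bar\chi(b)\phi(\Lambda,\xi)$ for $b\in\mathbb{F}_q^\times$ that are square-integrable for the invariant probability measure. Under \eqref{ident} this is the usual condition $\phi(\gamma g)=\chi(d)\phi(g)$ for $\gamma=\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(q)$. The Hecke operators are
\begin{equation}\label{hecke}
\cT_n\phi(g)=\frac1{\sqrt n}\sum_{ad=n}\chi(a)\sum_{b \bmod d}\phi\left(\frac1{\sqrt n}\begin{pmatrix}a&b\\0&d\end{pmatrix}g\right).
\end{equation}
Let $\pi\subset L^2(X,\chi)$ be the closed span of the right translates of $f$. On $\pi$, every $\cT_n$ acts by the scalar $\lambda_f(n)$.

Call a measurable function $\psi:\R^2\to\mathbb{C}$ \emph{admissible} if it is bounded by $1$, is supported in $1/2\leq|v|\leq3$, and transforms under $K$ by a character. For admissible $\psi_1,\psi_2$ and
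\begin{equation}\label{range}
L^{-1}\leq\alpha\leq1,\qquad L^{-1}\leq\beta\leq C^{\eps},
\end{equation}
define
$$A(\Lambda)=\sideset{}{^*}\sum_{v\in\Lambda}\psi_1\Big(\frac{v}{\sqrt{\alpha|\Lambda|}}\Big)-c_A,\qquad
B(\Lambda,\xi)=\sideset{}{^*}\sum_{w\in\Lambda}\bar\chi(\xi(w))\,\psi_2\Big(\frac{w}{\sqrt{\beta|\Lambda|}}\Big).$$
The star restricts to primitive vectors, and the constant $c_A$ is chosen so that $A$ has mean zero. Finally let
$$\Phi(\Lambda,\xi)=A\big((\ker\xi)\,a(T^{-2})\big)\,B(\Lambda,\xi)\in L^2(X,\chi).$$
The main estimate does not involve $f$.

\begin{theorem}\label{thm2}
If $(n,q)=1$ and $n\leq(4L)^4$, then
$$\langle\cT_n\Phi,\Phi\rangle\pr\alpha\beta\,(n^{-1/2}+L^{-1}).$$
\end{theorem}

The functions $\Phi$ suffice to detect the $L$-value.

\begin{theorem}\label{thm3}
Let $\mathcal{M}$ be the supremum of $(\alpha\beta)^{-1/2}|\langle\phi,\Phi\rangle|$ over all unit vectors $\phi\in\pi$, all admissible $\psi_1,\psi_2$ and all $\alpha,\beta$ satisfying \eqref{range}. Then
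$$L(1/2+i\tau,f)^2\pr C^{1/2}(\mathcal{M}+L^{-1/2}).$$
\end{theorem}

In Section \ref{amp} we deduce from Theorem \ref{thm2} that $\mathcal{M}\pr L^{-1/2}$, which gives Theorem \ref{thm1}.

\subsection{Heuristics}
The following sketch explains the exponent and is not used later. Suppose that $T,\alpha,\beta\asymp1$ and $\vartheta=0$. For $\ell\asymp L^4$ we have to save $\ell^{1/2}L=L^3$ in the correlation of $\Phi$ at a random lattice $\Lambda$ and a random sublattice $\Lambda'$ of index $\ell$. After removing a main term and opening both copies of $B$, this correlation becomes
$$I=\int\sum_{w\in\Lambda,\ w'\in\Lambda'}\chi\big(\xi(w)/\xi(w')\big)\,F,$$
where $w,w'$ are short vectors and $F$ has mean zero. For a prime $r$, consider the operation that multiplies $w'$ by $r$ and passes to the sublattice of index $r$ containing $w$. It preserves the measure and multiplies the character by $\bar\chi(r)$. We average over $r\asymp R$ and apply Cauchy--Schwarz, which removes $\chi$ and produces a diagonal term $1/R$. Off the diagonal, the average over $\xi$ is now the $q$-th Hecke operator, which saves $q^{-1/2}$. It is tested against two congruence conditions on $w$ of total density $R^{-2}$, which costs $R$. Hence $|I|^2\ll R^{-1}+q^{-1/2}R$. This gives $I\ll q^{-1/8}$ and allows $L=q^{1/24}$.

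\subsection{Notation}
The letters $p,r$ denote primes, and $d(n)$ is the divisor function. The group $K$ and the spaces $X$, $X_N$ carry their invariant probability measures, and $\|\cdot\|$ is the $L^2$-norm. These measures are unique, so they are respected by $G$-equivariant maps. We write $\E_\xi$ for the average over the $q^2-1$ choices of $\xi$ on a given lattice.

\section{Versions of the spectral gap}

Let $X_N\cong\Gamma_0(N)\backslash G$ be the space of pairs of lattices $x=(\Lambda,\Lambda')$ with $\Lambda'\subset\Lambda$ and $\Lambda/\Lambda'$ cyclic of order $N$. If $\Lambda_1\subset\Lambda$ has index coprime to $N$, put
$$x\cap\Lambda_1=(\Lambda_1,\Lambda'\cap\Lambda_1)\in X_N.$$
For $(\ell,N)=1$ let $U_\ell F(x)$ be the average of $F(x\cap\Lambda_1)$ over the $\nu(\ell)=\ell\prod_{p\mid\ell}(1+1/p)$ sublattices with $\Lambda/\Lambda_1$ cyclic of order $\ell$. For $(\ell,q)=1$ define $U_\ell$ on $X$ in the same way, by restricting $\xi$ to $\Lambda_1$.

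If $(n,q)=1$, the matrices in \eqref{hecke} send $(\Lambda,\xi)$ to $(\Lambda_1,d^{-1}\xi|_{\Lambda_1})$, where $\Lambda_1$ runs through all sublattices of index $n$. Sorting these by the largest $m$ with $\Lambda_1\subset m\Lambda$, we find
\begin{equation}\label{TU}
\sqrt n\,\cT_n=\sum_{m^2\ell=n}\chi(m\ell)\nu(\ell)U_\ell
\end{equation}
on $L^2(X,\chi)$. The same holds without $\chi$ on $X_N$ for $(n,N)=1$.

We quote the following facts. The spaces $L^2(X_N)$ and $L^2(X,\chi)$ decompose into constants (absent in the second case), cusp forms and unitary Eisenstein series $u$. These may be taken to be eigenfunctions of the Laplacian and of the Hecke operators coprime to the level; see \cite[Section 2]{BH2}. Eisenstein series of any weight satisfy $|\lambda_u(n)|\leq d(n)$. In weight zero, every non-constant $u$, of eigenvalue $1/4+t_u^2$ say, satisfies
\begin{equation}\label{KS}
|\lambda_u(n)|\leq d(n)n^{\vartheta},\qquad t_u\in\R\cup[-i\vartheta_0,i\vartheta_0].
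\end{equation}
For a Maa{\ss} newform $u$ of level $N$ and any central character we have Iwaniec's bound (\cite{Iw}; see also \cite{DFI2,HM})
\begin{equation}\label{RS}
\sum_{n\leq y}|\lambda_u(n)|^2\ll_\eps y\,\big(yN(1+|t_u|)\big)^{\eps}.
\end{equation}

\begin{lemma}\label{gap}
{\rm (a)} If $F\in L^2(X_N)$ is $K$-invariant and $(\ell,N)=1$, then
$$\textstyle\|U_\ell F-\int F\|\ll\ell^{-1/2+\vartheta+\eps}\|F\|.$$

{\rm (b)} If $(\ell,q)=1$, then $\|U_\ell A\|\ll\ell^{-1/2+\eps}\|A\|$ and $\|U_\ell B\|\ll\ell^{-1/2+\eps}\|B\|$. Moreover $B$ is orthogonal to $\pi$.

{\rm (c)} Let $F_0\in L^2(X_N)$ be $K$-invariant with mean zero, and let
\begin{equation}\label{circle}
F(x)=\int_KF_0(xk\,a(T^{-2}))\,dk.
\end{equation}
Then for $N,R\leq C^{O(1)}$,
$$\|F\|^2+\sum_{R<r\leq2R,\ r\nmid N}\|U_rF\|^2\pr\kappa_0^2\|F_0\|^2.$$
\end{lemma}

\textbf{Proof.} By M\"obius inversion in \eqref{TU}, the eigenvalue of $U_\ell$ on $u$ is at most $\ell^{-1}\sum_{m^2n=\ell}\sqrt n\,|\lambda_u(n)|$ in absolute value. With \eqref{KS} this gives (a). The functions $A+c_A$ and $B$ are incomplete Eisenstein series at the cusp $\infty$ for ${\rm SL}_2(\Z)$ and $\Gamma_0(q)$, so they are orthogonal to cusp forms. Thus $A$ and $B$ lie in the continuous spectrum, which gives (b).

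The operator \eqref{circle} averages over hyperbolic circles of radius $\rho=2\log T\geq1$. Its eigenvalue on $u$ is the spherical function
$$P_{-1/2+it_u}(\cosh\rho)=\frac{\sqrt2}{\pi}\int_0^\rho\frac{\cos(t_us)\,ds}{\sqrt{\cosh\rho-\cosh s}}\ll\frac{\rho\,\kappa_0}{(1+|t_u|)^{1/2}}.$$
For the last bound note that $\cosh\rho-\cosh s\gg e^\rho\min(1,\rho-s)$. If $|t_u|\leq1$ we estimate trivially. Otherwise we do so for $s\geq\rho-1/|t_u|$ and use the second mean value theorem on the rest. Now (c) follows from Parseval's identity and \eqref{RS}, because $U_r=\frac{\sqrt r}{r+1}\cT_r$. \qed

\section{Geometric lemmas}

\begin{lemma}\label{count}
Let $\mathcal{N}_s(\Lambda)$ be the number of primitive $v\in\Lambda$ with $|v|^2\leq s|\Lambda|$. Then $\mathcal{N}_s\ll1+s$ and $\int_{X_1}\mathcal{N}_s\ll s$. In particular,
\begin{equation}\label{norms}
\|A\|_\infty\ll1,\qquad\|A\|^2\ll\alpha,\qquad\|B\|_\infty\pr1,\qquad\|B\|^2\pr\beta.
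\end{equation}
\end{lemma}

\textbf{Proof.} Let $|\Lambda|=1$. If there are more than two such vectors, order them by argument. Consecutive ones span, with the origin, non-overlapping triangles of area at least $1/2$ in a disc of area $\pi s$. This proves the first bound. The second is Siegel's mean value formula $\int\mathcal{N}_s=\pi s/\zeta(2)$. \qed

\medskip

Fix $\ell\leq(4L)^4$ coprime to $q$. Let $Y$ be the space of tuples
$$y=(x,\xi,w,w'),\qquad x=(\Lambda,\Lambda')\in X_\ell,\quad(\Lambda,\xi)\in X,$$
where $w$ is primitive in $\Lambda$, $w'$ is primitive in $\Lambda'$, and $w,w'$ are linearly independent. We give $Y$ the measure $\int_{X_\ell}\E_\xi\sum_{w,w'}$, and put
$$\Delta(y)=[\Lambda:\Z w+\Z w']=|\det(w,w')|/|\Lambda|.$$
The group $G$ acts freely on $Y$ with countably many orbits. Each orbit covers $X_\ell$, so it is a copy of $G$ with the measure
\begin{equation}\label{orbit}
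\frac{dg}{(q^2-1)\vol(\Gamma_0(\ell)\backslash G)},
\end{equation}
where $dg$ is a fixed Haar measure. As this is the same for all orbits, every $G$-equivariant bijection between unions of orbits preserves measure.

\begin{lemma}\label{volume}
For $s_1,s_2>0$, the set of $y\in Y$ with $|w|\leq s_1|\Lambda|^{1/2}$ and $|w'|\leq s_2|\Lambda|^{1/2}$ has measure $\ll d(\ell)(s_1s_2)^2/\ell$.
\end{lemma}

\textbf{Proof.} Only orbits with $\Delta\leq s_1s_2$ occur. Each contains one point with $|\Lambda|=1$, $w=(1,0)$ and $w'=(0,\pm\Delta)$. Then $\Lambda=\Z w+\Z(b/\Delta,1)$ for one of $\Delta$ classes $b \bmod\Delta$. Given $\Lambda$, choose a basis $v_1,v_2$ with $w'=mv_1$, $m>0$. Then $m\mid(\Delta,\ell)$, and $\Lambda'=\Z w'+\Z(b'v_1+\frac\ell mv_2)$ for one of $m$ classes $b'\bmod m$. So there are at most $2\Delta(\Delta,\ell)(q^2-1)$ orbits for each $\Delta$.

On such an orbit the conditions say that the rows of $g\in G$ satisfy $|g_1|\leq s_1$ and $|g_2|\leq s_2/\Delta$. For fixed $g_1$ the row $g_2$ runs through a line $g_2^0+\R g_1$, and Haar measure is a constant times $dg_1\,dz$, where $g_2=g_2^0+zg_1$. The variable $z$ is confined to an interval of length at most $2s_2/(\Delta|g_1|)$, so these $g$ have measure $\ll s_1s_2/\Delta$. By \eqref{orbit} the total is
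$$\ll\frac{s_1s_2}{\ell}\sum_{\Delta\leq s_1s_2}(\Delta,\ell)\leq\frac{d(\ell)(s_1s_2)^2}{\ell}.\qed$$

\begin{lemma}\label{torus}
Let $r\nmid q\ell$ be prime and $Y_r=\{y\in Y:r\nmid\Delta(y)\}$. For $y\in Y_r$ let $\Lambda_r=\Z w+r\Lambda$, the unique sublattice of index $r$ containing $w$. Then
$$\sigma_r(x,\xi,w,w')=(x\cap\Lambda_r,\ \xi|_{\Lambda_r},\ w,\ rw')$$
is a bijection of $Y_r$ that preserves $\Delta$ and the measure.
\end{lemma}

\textbf{Proof.} We localize at each prime. At $p\neq r$ the two lattices do not change, and $w'$ is multiplied by a unit. At $p=r$ both old lattices have the basis $w,w'$, and both new lattices have the basis $w,rw'$. Hence $\sigma_ry\in Y$ and $\Delta(\sigma_ry)=\Delta(y)$. The inverse map replaces $w'$ by $w'/r$, adjoins this vector to both lattices, and extends $\xi$ in the only possible way. Finally, $\sigma_r$ commutes with $G$. \qed

\section{The correlation bound}

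This section proves Theorem \ref{thm2}. We keep $\ell\leq(4L)^4$ coprime to $q$.

\subsection{Removing the character}

\begin{lemma}\label{key}
Let $F_0$ be a $K$-invariant function on $X_\ell$ with mean zero and $\|F_0\|_\infty\ll1$. Define $F$ by \eqref{circle}, put $E=\kappa_0\|F_0\|$, and let
$$I=\int_{X_\ell}\E_\xi\,F(x\cap\ker\xi)\,B(\Lambda',\xi|_{\Lambda'})\,\overline{B(\Lambda,\xi)}\,dx.$$
Then for every $0<R\leq C$,
$$|I|^2\pr\beta\kappa^2E^2+\beta^2\big(E^2R^{-1}+\kappa RE^2+\kappa R^{1/2+\vartheta}E\big).$$
\end{lemma}

\textbf{Proof.} The function $F$ is $K$-invariant, has mean zero and is $O(1)$. By Lemma \ref{gap}c we have $\int\E_\xi|F(x\cap\ker\xi)|^2dx=\|F\|^2\pr E^2$. Opening both factors $B$ gives
$$I=\int_{X_\ell}\E_\xi\sideset{}{^*}\sum_{w\in\Lambda}\ \sideset{}{^*}\sum_{w'\in\Lambda'}\chi(y)\Psi(y)F(y)\,dx,$$
where for $y=(x,\xi,w,w')$ we write $F(y)=F(x\cap\ker\xi)$ and
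$$\chi(y)=\chi(\xi(w))\bar\chi(\xi(w')),\qquad\Psi(y)=\overline{\psi_2}\Big(\frac w{\sqrt{\beta|\Lambda|}}\Big)\,\psi_2\Big(\frac{w'}{\sqrt{\beta|\Lambda'|}}\Big).$$
We split $I=I_0+I_1$ according as $w,w'$ are linearly dependent or not.

\emph{Step I: dependent vectors.} Each $w$ has two partners $w'=mw$, and $m\mid\ell$. Here $\chi(y)=\bar\chi(m)$ unless $\xi(w)=0$, in which case $\chi(y)=0$. Let $W_0(x)$ be the sum of $\bar\chi(m)\Psi(y)$ over these pairs, and let $W_0'(x,\xi)$ be the subsum with $\xi(w)=0$. Since $\ker\xi$ runs uniformly through the sublattices of index $q$,
$$I_0=\int_{X_\ell}W_0\cdot U_qF-\int_{X_\ell}\E_\xi\,W_0'(x,\xi)F(x\cap\ker\xi)\,dx.$$
A primitive $w$ lies in $\ker\xi$ with probability $1/(q+1)$. So Lemma \ref{count} gives $\|W_0\|^2\pr\beta$ and $\int\E_\xi|W_0'|^2\pr\beta/q\leq\beta\kappa^2$. By Cauchy--Schwarz and Lemma \ref{gap}a, $|I_0|^2\pr\beta\kappa^2E^2$.

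\emph{Step II: averaging over $r$.} We have $I_1=\int_Y\chi\Psi F$. The support of $\Psi$ has measure $\pr\beta^2$ by Lemma \ref{volume}, and $\Delta\leq9\beta\sqrt\ell$ on it. Lemma \ref{count} gives
\begin{equation}\label{diag}
\int_Y|\Psi F|^2\pr E^2.
\end{equation}
Hence $|I_1|^2\pr\beta^2E^2$, which suffices if $R\ll(\log C)^2$. We may therefore assume that $R$ exceeds a large constant times $(\log C)^2$.

Let $r$ run through the primes in $(R,2R]$ not dividing $q\ell$. If $\Delta(y)\leq9\beta\sqrt\ell$, let $1/\omega(y)$ be the number of such $r$ with $r\nmid\Delta(y)$; otherwise let $\omega(y)=0$. Only $O(\log C)$ primes are excluded, so $\omega\pr1/R$. Since $\chi(\sigma_ry)=\bar\chi(r)\chi(y)$ and $\omega(\sigma_ry)=\omega(y)$, Lemma \ref{torus} gives
$$I_1=\sum_r\int_{Y_r}\omega\chi\Psi F=\int_Y\omega(y)\chi(y)\sum_{r\nmid\Delta(y)}\bar\chi(r)\,(\Psi F)(\sigma_ry)\,dy.$$
The last integrand vanishes unless $|w|^2\leq18\beta R|\Lambda|$ and $|w'|^2\leq9\beta\ell R^{-1}|\Lambda|$. By Lemma \ref{volume} this set again has measure $\pr\beta^2$. Cauchy--Schwarz yields
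\begin{equation}\label{CS}
|I_1|^2\pr\beta^2\sum_{r_1,r_2}|J(r_1,r_2)|,
\end{equation}
where
$$J(r_1,r_2)=\int_{Y_{r_1}\cap Y_{r_2}}\omega(y)^2\,(\Psi F)(\sigma_{r_1}y)\,\overline{(\Psi F)(\sigma_{r_2}y)}\,dy.$$
By Lemma \ref{torus} and \eqref{diag} we have $\sum_rJ(r,r)\pr E^2/R$.

\emph{Step III: the terms $r_1\neq r_2$.} A point of $X_{\ell r_1r_2}$ is the same as a triple $z=(x,\Lambda_1,\Lambda_2)$ with $x\in X_\ell$ and $[\Lambda:\Lambda_j]=r_j$. Define
\begin{align*}
H(z)&=F(x\cap\Lambda_1)\overline{F(x\cap\Lambda_2)},\\
W(z)&=(r_1+1)(r_2+1)\sum_{w,w'}\omega(y)^2\,\Psi(\sigma_{r_1}y)\overline{\Psi(\sigma_{r_2}y)},
\end{align*}
where the sum is over the pairs with $y\in Y_{r_1}\cap Y_{r_2}$ and $w\in\Lambda_1\cap\Lambda_2$. Nothing in $W$ depends on $\xi$. For such pairs $F(\sigma_{r_1}y)\overline{F(\sigma_{r_2}y)}=H(z\cap\ker\xi)$, and therefore
\begin{equation}\label{J}
J(r_1,r_2)=\int_{X_{\ell r_1r_2}}W\cdot U_qH.
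\end{equation}

In $W(z)$, the vectors $w$ and $r_1w'$ are primitive in the two lattices of $x\cap\Lambda_1$, and $\Psi(\sigma_{r_1}y)$ restricts their lengths. By Lemma \ref{count} there are $\pr1$ non-zero terms, so $\|W\|_\infty\pr1$. By Lemma \ref{torus} we also have $\int|W|\leq\int_Y\omega^2|\Psi|\pr R^{-2}$. Hence $\|W\|\pr R^{-1}$.

Averaging over $\Lambda_1$ and $\Lambda_2$ separately shows that
$$\textstyle\int H=\langle U_{r_1}F,U_{r_2}F\rangle,\qquad\|H\|^2=\langle U_{r_1}|F|^2,U_{r_2}|F|^2\rangle.$$
Since $\||F|^2\|\ll\|F\|\pr E$, Lemma \ref{gap}a gives $\|H\|\pr E^2+R^{-1/2+\vartheta}E$. Now apply Lemma \ref{gap}a to $U_qH$ in \eqref{J}:
$$J(r_1,r_2)\pr R^{-2}\|U_{r_1}F\|\,\|U_{r_2}F\|+\kappa R^{-1}\big(E^2+R^{-1/2+\vartheta}E\big).$$
By Lemma \ref{gap}c, $(\sum_r\|U_rF\|)^2\ll R\sum_r\|U_rF\|^2\pr RE^2$. Inserting these bounds in \eqref{CS} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}
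We apply Lemma \ref{key} to
$$F_0(\Lambda,\Lambda')=A(\Lambda')\overline{A(\Lambda)}-\langle U_\ell A,A\rangle.$$
This function is $O(1)$ and has mean zero. It is $K$-invariant because $\psi_1$ transforms by a character. Likewise $B(\Lambda',\xi|_{\Lambda'})\overline{B(\Lambda,\xi)}$ is $K$-invariant, so when we integrate $F_0((x\cap\ker\xi)a(T^{-2}))$ against it, we may replace this by its $K$-average $F(x\cap\ker\xi)$. Thus
\begin{equation}\label{split}
\langle U_\ell\Phi,\Phi\rangle=\langle U_\ell A,A\rangle\langle U_\ell B,B\rangle+I.
\end{equation}
The first term is $\pr\alpha\beta/\ell$ by Lemma \ref{gap}b and \eqref{norms}. By Lemma \ref{gap}a and \eqref{norms},
$$\ell\|F_0\|^2\leq\ell\,\langle U_\ell|A|^2,|A|^2\rangle\pr\ell\alpha^2+\ell^{1/2+\vartheta}\alpha\ll\alpha^2L^4,$$
since $\ell^{1/2+\vartheta}\ll L^3\leq\alpha L^4$. Choose
$$R=\kappa_0^2L^6=\kappa^{-1/2}\kappa_0^{4/5}.$$
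Then $\ell E^2\pr\alpha^2RL^{-2}$ and $\ell E\pr\kappa_0\alpha L^4\leq\kappa_0\alpha^2L^5$. Using also $\beta\geq1/L$, we obtain from Lemma \ref{key} and \eqref{param}
\begin{align*}
\ell|I|^2&\pr(\alpha\beta/L)^2\big(\kappa^2RL+1+\kappa R^2+\kappa\kappa_0R^{1/2+\vartheta}L^7\big)\\
&=(\alpha\beta/L)^2\big(\kappa^{17/12}\kappa_0^{3/5}+1+\kappa_0^{8/5}+\kappa^{1/6-\vartheta/2}\kappa_0^{4\vartheta/5}\big)\ll(\alpha\beta/L)^2.
\end{align*}
So \eqref{split} is $\pr\alpha\beta(\ell^{-1}+\ell^{-1/2}L^{-1})$, and Theorem \ref{thm2} follows from \eqref{TU}. \qed

\section{Proof of Theorem \ref{thm3}}

\subsection{Smooth sums}
We use the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} and a smooth partition of unity, conjugating the dual sum. They provide a number $1/2\leq M\leq C^{(1+\eps)/2}$ and a smooth function $V$, supported in $[1,2]$ and with $V^{(j)}\pr1$ for each fixed $j$, such that
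\begin{equation}\label{afe}
L(1/2+i\tau,f)\pr1+|S(M)|,\qquad S(y):=\sum_n\frac{\lambda_f(n)}{\sqrt n}V\Big(\frac ny\Big).
\end{equation}
For $0<y\leq C^{O(1)}$ we have the trivial bound
\begin{equation}\label{triv}
S(y)\pr\min(y,C/y)^{1/2}.
\end{equation}
Indeed, $L(s,f)\pr1$ on $\Re s=1+\eps$ by \eqref{RS}, so $L(s,f)\pr C^{1/2}(1+|s|)^2$ on $\Re s=-\eps$ by the functional equation. Mellin inversion on these two lines gives \eqref{triv}.

\subsection{A test vector}
We recall the Kirillov model (see \cite[Section 2]{BH2} or \cite{MV}). Each smooth vector $\phi\in\pi$ has an expansion
$$\phi\left(\begin{pmatrix}1&x\\0&1\end{pmatrix}a(y)\right)=\sum_{n\neq0}\frac{\lambda_f(|n|)}{\sqrt{|n|}}\,\mathcal{W}_\phi(ny)\,e^{2\pi inx}.$$
Every function in $C_c^\infty(\R^\times)$ occurs as some $\mathcal{W}_\phi$, and
$$\|\phi\|^2=c_f\int_{\R^\times}|\mathcal{W}_\phi(y)|^2\frac{dy}{|y|},\qquad c_f=\underset{s=1}{\rm res}\sum_n\frac{|\lambda_f(n)|^2}{n^s}.$$
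Here $c_f\asymp L(1,{\rm Ad}^2f)\pr1$ by \cite{Iw,Li}. We choose $\phi$ with $\mathcal{W}_\phi=V$, so that $\phi(a(1/y))=S(y)$ for all $y>0$. The Lie algebra elements
$$D_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad D_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad D_3=\begin{pmatrix}0&0\\T^{-2}&0\end{pmatrix}$$
send a function $\mathcal{W}$ in this model to
$$2\pi iy\,\mathcal{W},\qquad2y\,\mathcal{W}',\qquad-\frac{y^2\mathcal{W}''+(1/4+t^2)\mathcal{W}}{2\pi iy\,T^2},$$
the last formula being a consequence of the first two and the Casimir eigenvalue. All coefficients and their derivatives are bounded on $[1,2]$, uniformly in $t$. Hence the eight vectors
$$\phi_{\bf j}=D_3^{8j_3}D_2^{8j_2}D_1^{8j_1}\phi\in\pi,\qquad{\bf j}\in\{0,1\}^3,$$
satisfy $\|\phi_{\bf j}\|\pr1$.

Next we express point values of $\phi$ as integrals. Let $\eta_1(x)$ be $\max(x,0)^7/7!$ times a smooth cutoff that is $1$ near $0$ and vanishes for $x\geq1/4$. Then $\eta_1\in C^6(\R)$, and the distribution $\eta_0=\delta_0-\eta_1^{(8)}$ is a smooth function. Both are supported in $[0,1/4]$, and every smooth $\varphi$ on $\R$ satisfies $\varphi(0)=\int(\eta_0\varphi+\eta_1\varphi^{(8)})$. We apply this successively in the coordinates $x_1,x_2,x_3$ of
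$$h=e^{x_1D_1}e^{x_2D_2}e^{x_3D_3}=\begin{pmatrix}*&x_1e^{-x_2}\\x_3e^{-x_2}T^{-2}&e^{-x_2}\end{pmatrix}.$$
In these coordinates a Haar measure, independent of $T$, is $dh=T^{-2}e^{-2x_2}dx_1dx_2dx_3$. Put $P_{\bf j}(h)=e^{2x_2}\eta_{j_1}(x_1)\eta_{j_2}(x_2)\eta_{j_3}(x_3)$, and $P_{\bf j}=0$ on the rest of $G$. Then
\begin{equation}\label{repro}
S(y)=T^2\sum_{\bf j}\int_G\phi_{\bf j}(a(1/y)h)P_{\bf j}(h)\,dh\qquad(y>0).
\end{equation}

For a real $2\times2$ matrix $h$ of determinant $D>0$ put $\Omega_{\bf j}(h)=D^{-1}V(D)P_{\bf j}(h/\sqrt D)$, and put $\Omega_{\bf j}(h)=0$ if $D\leq0$. This vanishes unless the lower right entry is positive, and for $d,D>0$ it equals
$$\Omega_{\bf j}\begin{pmatrix}a&b\\cT^{-2}&d\end{pmatrix}=\frac{V(D)}{d^2}\,\eta_{j_1}\Big(\frac bd\Big)\eta_{j_2}\Big(\log\frac{\sqrt D}d\Big)\eta_{j_3}\Big(\frac cd\Big),\qquad D=ad-\frac{bc}{T^2}.$$
As a function of $(a,b,c,d)$, this has $C^6$-norm $\pr1$ and is supported in $a,d\in[3/4,2]$, $b,c\in[0,1/2]$. We pass to polar coordinates in $(a,b)$ and in $(c,d)$, and expand into a Fourier series in the two angles and the two radii, the latter in $[1/2,3]$. The coefficient of index ${\bf n}\in\Z^4$ is $\pr(1+|{\bf n}|)^{-6}$. Therefore
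\begin{equation}\label{sep}
\Omega_{\bf j}\begin{pmatrix}a&b\\cT^{-2}&d\end{pmatrix}=\sum_{\bf n}c_{{\bf j},{\bf n}}\,\overline{\psi_{1,{\bf n}}(a,b)\,\psi_{2,{\bf n}}(c,d)},\qquad\sum_{\bf n}|c_{{\bf j},{\bf n}}|\pr1,
\end{equation}
with admissible functions $\psi_{1,{\bf n}},\psi_{2,{\bf n}}$.

\subsection{Unfolding}
The following computation is a form of the Godement--Jacquet integral \cite{GJ}. For $m_1,m_2\in\mathbb{N}$ let
$$Z(m_1,m_2)=\sum_{\bf j}\int_X\phi_{\bf j}(g)\sum_{\gamma}\chi(d_\gamma)\,\Omega_{\bf j}\left(\begin{pmatrix}m_1&0\\0&m_2/M\end{pmatrix}\gamma g\right),$$
where $\gamma$ runs over the matrices with top row $v\in\Z^2$ and bottom row $w=(c_\gamma,d_\gamma)\in q\Z\times\Z$. Define $Z^*(m_1,m_2)$ in the same way, with $v$ and $w$ primitive in these two lattices. Both expressions vanish unless $m_1m_2\leq2M$, and
\begin{equation}\label{mob}
\begin{split}
Z(1,1)&=\sum_{m_1,m_2}\chi(m_2)Z^*(m_1,m_2),\\
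Z^*(m_1,m_2)&=\sum_{n_1,n_2}\mu(n_1)\mu(n_2)\chi(n_2)Z(m_1n_1,m_2n_2).
\end{split}
\end{equation}

The matrices $\gamma$ with determinant $n>0$ and $q\nmid d_\gamma$ form the disjoint union of the cosets $\left(\begin{smallmatrix}d&-b\\0&a\end{smallmatrix}\right)\Gamma_0(q)$ with $ad=n$, $a>0$, $q\nmid a$ and $b\bmod d$. Up to scalars, the inverses of these representatives are the matrices in \eqref{hecke}. We unfold to $G$ and substitute $h=a(Mm_1/m_2)\,n^{-1/2}\gamma g$. With $v_q=\vol(\Gamma_0(q)\backslash G)\asymp q$, the terms of determinant $n$ contribute
$$\frac{1}{v_q}\,\frac{M}{nm_1m_2}V\Big(\frac{nm_1m_2}M\Big)\sum_{\bf j}\int_G\sqrt n\,(\cT_n\phi_{\bf j})\Big(a\Big(\frac{m_2}{Mm_1}\Big)h\Big)P_{\bf j}(h)\,dh.$$
Only finitely many cosets occur and $P_{\bf j}$ has compact support, so everything converges absolutely. Since $\cT_n\phi_{\bf j}=\lambda_f(n)\phi_{\bf j}$, we conclude from \eqref{repro} that
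\begin{equation}\label{Z}
Z(m_1,m_2)=\frac{M}{v_qT^2m_1m_2}\,S\Big(\frac M{m_1m_2}\Big)S\Big(\frac{Mm_1}{m_2}\Big).
\end{equation}

Put $\alpha=m_1^{-2}\leq1$ and $\beta=M^2/(Cm_2^2)\leq C^\eps$. We claim that
\begin{equation}\label{claim}
Z^*(m_1,m_2)\pr(\alpha\beta)^{1/2}(\mathcal{M}+L^{-1/2}).
\end{equation}
By \eqref{Z} and \eqref{triv}, $Z(m_1,m_2)\pr(\alpha\beta)^{1/2}\min(\alpha,\beta)^{1/2}$. By \eqref{mob} the same holds for $Z^*$, at the cost of a factor $\sum_{n_1n_2\leq2M}(n_1n_2)^{-1}\pr1$. This proves \eqref{claim} if $\min(\alpha,\beta)<1/L$.

Otherwise \eqref{range} holds. In $Z^*$ we replace $g$ by $g\,a(T^{-2})$ and insert \eqref{sep}. The two arguments become
$$(a,b)=\frac{vg\,a(T^{-2})}{\sqrt\alpha},\qquad(c,d)=\frac{m_2T}{M}\,wg=\frac{wg}{\sqrt{\beta q}}.$$
In view of \eqref{ident}, the sum over $v$ and $w$ is then the complex conjugate of $\Phi+c_AB$, formed with $\psi_{1,{\bf n}}$ and $\psi_{2,{\bf n}}$. It is integrated against a translate of $\phi_{\bf j}$, which lies in $\pi$, has norm $\pr1$, and is orthogonal to $B$ by Lemma \ref{gap}b. This proves \eqref{claim}.

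Finally, \eqref{Z}, \eqref{mob} and \eqref{claim} give
$$|S(M)|^2\ll\frac CM|Z(1,1)|\pr C^{1/2}(\mathcal{M}+L^{-1/2})\sum_{m_1m_2\leq2M}\frac1{m_1m_2},$$
and Theorem \ref{thm3} follows from \eqref{afe}. \qed

\section{Amplification}\label{amp}

It remains to bound $\mathcal{M}$, for which we use the amplifier of \cite{DFI1}. Let $p$ run through the primes in $(L,4L]$ other than $q$, and let $P\gg L/\log2L$ be their number. The relation $\lambda_f(p)^2-\lambda_f(p^2)=\chi(p)$ implies $|\lambda_f(p)|+|\lambda_f(p^2)|\geq1$. Hence $\sum_p|\lambda_f(p^j)|\geq P/2$ for some $j\in\{1,2\}$. Choose $x_p$ of modulus one with $x_p\lambda_f(p^j)\geq0$, and put $\mathcal{A}=\sum_px_p\cT_{p^j}$. For $(n,q)=1$ the adjoint of $\cT_n$ is $\bar\chi(n)\cT_n$. So for every unit vector $\phi\in\pi$,
$$\frac{P^2}4|\langle\phi,\Phi\rangle|^2\leq|\langle\mathcal{A}\phi,\Phi\rangle|^2\leq\|\mathcal{A}^*\Phi\|^2\leq\sum_{p_1,p_2}|\langle\cT_{p_1^j}\cT_{p_2^j}\Phi,\Phi\rangle|.$$
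We apply Theorem \ref{thm2}. If $p_1\neq p_2$, the operator is $\cT_n$ with $L^2\leq n\leq(4L)^4$, and the term is $\pr\alpha\beta/L$. If $p_1=p_2=p$, the operator is $\sum_{0\leq i\leq j}\chi(p)^{j-i}\cT_{p^{2i}}$, and the term is $\pr\alpha\beta$. Therefore $\mathcal{M}^2\pr P^{-1}+L^{-1}\pr L^{-1}$. Theorem \ref{thm3} now gives
$$L(1/2+i\tau,f)^4\pr\frac CL=q^{1-\frac{1-2\vartheta}{24}}\,T^{2-\frac{1-2\vartheta_0}5},$$
which is Theorem \ref{thm1}. \qed

\end{document}
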